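# Counting the closed ideals of operators on C[0,1], ℓ₁⊕c₀, L₁ and ℓ∞

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the algebras of bounded operators on $C[0,1]$ and on $\ell_1\oplus c_0$ each have exactly $2^{\mathfrak c}$ closed ideals. The second result solves a problem of Freeman, Schlumprecht and Zsák. We also construct $2^{\mathfrak c}$ closed ideals of strictly singular operators on $L_1[0,1]$ and on $\ell_\infty$. Under the continuum hypothesis, the algebra of operators on $\ell_\infty$ has exactly $2^{2^{\mathfrak c}}$ closed ideals.

## 1. Introduction

Let $\mathcal L(X)$ be the algebra of bounded operators on a real or complex Banach space $X$, and let $\mathfrak c=2^{\aleph_0}$. Ideals are two-sided. An ideal is *small* if it consists of strictly singular operators, and *large* otherwise. If $X$ is separable, then $|\mathcal L(X)|\le\mathfrak c$, so there are at most $2^{\mathfrak c}$ closed ideals.

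### Previous results

Johnson and Schechtman [JS] proved that $\mathcal L(L_p)$ has $2^{\mathfrak c}$ closed ideals, and even $2^{\mathfrak c}$ small ones, for $1<p\ne2<\infty$.

Freeman, Schlumprecht and Zsák [FSZ] obtained $2^{\mathfrak c}$ closed ideals for the direct sum of any two distinct spaces among $c_0$ and $\ell_p$ ($1\le p<\infty$), with the single exception of $\ell_1\oplus c_0$. That case is their Problem 15. The best result known for it was an $\omega_1$-chain, due to Sirotkin and Wallis [SW].

Johnson, Pisier and Schechtman [JPS] answered a question of Pietsch by constructing $\mathfrak c$ small closed ideals in $\mathcal L(L_1)$. They did the same for $C[0,1]$ and $\ell_\infty$. To my knowledge these remained the best bounds for $C[0,1]$, for $\ell_\infty$, and for small ideals on $L_1$.

The total number of closed ideals in $\mathcal L(L_1)$ is Problem 19 of [FSZ]. In September 2026, Nasseri [N] found a new large ideal in $\mathcal L(L_1)$, and Acuaviva [A] constructed new complemented subspaces of $L_1$. Acuaviva also announced, with details deferred, that his construction gives $2^{\mathfrak c}$ closed ideals in $\mathcal L(L_1)$. I therefore claim no priority for that total. The announcement makes no assertion about small ideals or about the other three spaces.

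### New results

**Theorem A.**

1. $\mathcal L(C[0,1])$ has exactly $2^{\mathfrak c}$ closed ideals.
2. $\mathcal L(L_1[0,1])$ has exactly $2^{\mathfrak c}$ small closed ideals.
3. If $X$ contains a copy of $c_0$ and $X^*$ contains a complemented copy of $L_1[0,1]$, then $\mathcal L(X)$ has at least $2^{\mathfrak c}$ small closed ideals. This applies to $C[0,1]$ and to $\ell_\infty$.

**Theorem B.** $\mathcal L(\ell_1\oplus c_0)$ has exactly $2^{\mathfrak c}$ closed ideals, and exactly $2^{\mathfrak c}$ small ones.

**Theorem C.** Under the continuum hypothesis (CH), $\mathcal L(\ell_\infty)$ has exactly $2^{2^{\mathfrak c}}$ closed ideals.

Theorems A and B are proved in ZFC. I do not know whether CH can be removed from Theorem C.

### Method

Głąb, Kaufmann and Pellegrini [GKP, §§2 and 4] build disjointly supported blocks whose integrability breaks down at prescribed exponents. They then glue pieces along an almost disjoint family. Each resulting function has a defect that finitely many of the others cannot cancel.

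We use this scheme for operators. Disjoint supports would produce a complemented copy of $\ell_1$ and make the ideals coincide, so we use stochastically independent blocks. In Theorem A, block $n$ is a system of signs that has the moments of independent signs up to order $4^n$. It lives on a space too small to imitate them at order $4^{n+1}$. In Theorem B, the girth of a graph replaces the exponent. Theorem C uses mutually singular measures in place of almost disjoint sets.

Almost disjoint families were used to count ideals in [JS]. The formulation by functionals below follows [FSZ]. Lemma 3 and the truncation in Proposition 4 are adapted from [JPS].

All pairings are bilinear. Standard facts on weak compactness and the Dunford–Pettis property can be found in [AK].

## 2. Gluing

**Lemma 1.** Let $(T_\xi)_{\xi\in\Xi}$ be a family in $\mathcal L(X)$. Suppose that for each $\xi$ there is a bounded sequence $(\phi_n)$ in $\mathcal L(X)^*$ such that
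$$\phi_n(T_\xi)=1,\qquad \phi_n(AT_\zeta B)\to0\quad(\zeta\ne\xi,\ A,B\in\mathcal L(X)).$$
Then distinct subfamilies generate distinct closed ideals.

*Proof.* The set $\{S:\phi_n(S)\to0\}$ is a closed subspace. It contains the closed ideal generated by $\{T_\zeta:\zeta\ne\xi\}$, and it does not contain $T_\xi$. ∎

**Lemma 2.** Let $T_M\in\mathcal L(X)$, for $M\subset\mathbb N$, be strictly singular. Let $(\phi_m)$ be a bounded sequence in $\mathcal L(X)^*$ such that

- (i) $\phi_m(T_M)=1$ whenever $m\in M$;
- (ii) $\sup_{M\not\ni m}|\phi_m(AT_MB)|\to0$ as $m\to\infty$, for all $A,B\in\mathcal L(X)$.

Then $\mathcal L(X)$ has at least $2^{\mathfrak c}$ small closed ideals.

*Proof.* Let $\Xi$ be a family of $\mathfrak c$ infinite subsets of $\mathbb N$ with pairwise finite intersections. Apply Lemma 1 to $(T_M)_{M\in\Xi}$, using the sequence $(\phi_m)_{m\in M}$ for $T_M$. The resulting ideals are small because the strictly singular operators form a closed ideal. ∎

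## 3. Proof of Theorem A

### The blocks

We use the standard polynomial construction of random variables with limited independence. Put
$$q_n=4^n,\qquad k_n=2^{q_n}.$$
Let $\mathbb F_n$ be the field with $k_n$ elements. Fix a function $\chi_n:\mathbb F_n\to\{-1,1\}$ that takes both values equally often. Let $G_n$ be the set of polynomials over $\mathbb F_n$ of degree less than $q_n$, with the uniform probability. Thus $|G_n|=k_n^{q_n}$.

Let $\Lambda_n$ consist of the $k_n$ functions
$$G_n\ni p\longmapsto\chi_n(p(z)),\qquad z\in\mathbb F_n.$$
By Lagrange interpolation, any $q_n$ of them are independent symmetric signs.

Give $\prod_nG_n$ the product probability $\lambda$. We use $L_1=L_1(\lambda)$, which is isometric to $L_1[0,1]$. Regard the members of $\Lambda_n$ as functions of the $n$th coordinate. Write
$$\Lambda=\bigcup_n\Lambda_n,\qquad \Lambda_M=\bigcup_{n\in M}\Lambda_n,\qquad \Lambda_{>m}=\bigcup_{n>m}\Lambda_n.$$
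The system $\Lambda$ is orthonormal, and any $q_{m+1}$ distinct members of $\Lambda_{>m}$ are independent.

**Lemma 3.** Let $R\in\mathcal L(L_1)$. If $w_1,\dots,w_t\in\Lambda_{>m}$ are distinct and $\gamma_1,\dots,\gamma_t\in\Lambda_m$ are arbitrary, then
$$\sum_{i=1}^t|\langle Rw_i,\gamma_i\rangle|\le\|R\|\,k_m^{1/4}\sqrt{q_{m+1}t}.$$

*Proof.* Put $q=q_{m+1}$, which is even. A product of $q$ of the $w_i$ has integral zero unless each index occurs an even number of times. Counting pairings gives, for unimodular scalars $c_i$,
$$\int\Big|\sum_i c_iw_i\Big|^q\,d\lambda\le(q-1)!!\,t^{q/2}\le(qt)^{q/2}.\tag{1}$$

For suitable unimodular $\theta_i$, the sum to be estimated equals
$$\int\sum_i\theta_iw_i(x)(R^*\gamma_i)(x)\,d\lambda(x).$$
For each of the finitely many $e\in\{-1,1\}^t$ we have
$$\Big|\sum_i\theta_ie_i(R^*\gamma_i)(x)\Big|\le\|R\|\max_{y\in G_m}\Big|\sum_i\theta_ie_i\gamma_i(y)\Big|\quad\text{for a.e. }x.$$
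We may therefore substitute $e_i=w_i(x)$. Bound the maximum by the $\ell_q$-norm, and apply Jensen's inequality and (1). The sum is then at most
$$\|R\|\Big(\sum_{y\in G_m}\int\Big|\sum_i\theta_i\gamma_i(y)w_i\Big|^q\,d\lambda\Big)^{1/q}\le\|R\|\,|G_m|^{1/q}\sqrt{qt}.$$
Finally, $|G_m|^{1/q}=k_m^{1/4}$. ∎

The next estimate says that a fixed operator cannot reproduce block $m$ from all the other blocks.

**Proposition 4.** For every $R\in\mathcal L(L_1)$,
$$\delta_m(R):=\frac1{k_m}\sum_{\gamma\in\Lambda_m}\ \sup_{w\in\Lambda\setminus\Lambda_m}|\langle Rw,\gamma\rangle|\longrightarrow0.$$

*Proof.* Every bounded operator on $L_1$ has a modulus [S, Chapter IV, §1]. Hence $h=|R|1\in L_1$ satisfies $|Rw|\le h$ for all $w\in\Lambda$.

Fix $\varepsilon>0$. Choose $r$ with $\int_{\{h>r\}}h\,d\lambda<\varepsilon$, and put $R'f=1_{\{h\le r\}}Rf$. Then
$$\|R'\|\le\|R\|,\qquad \|R'w\|_\infty\le r\quad(w\in\Lambda),\qquad \delta_m(R)\le\delta_m(R')+\varepsilon.$$

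Let $W_m$ be the set of $w\in\Lambda\setminus\Lambda_m$ such that $|\langle R'w,\gamma\rangle|>\varepsilon$ for some $\gamma\in\Lambda_m$. Lemma 3, applied to finite subsets of $W_m\cap\Lambda_{>m}$, gives
$$|W_m\cap\Lambda_{>m}|\le\|R\|^2\varepsilon^{-2}q_{m+1}k_m^{1/2}.$$
The blocks before $m$ contain at most $mk_m^{1/4}$ functions in total. Hence $|W_m|/k_m\to0$.

By Bessel's inequality, each $w$ satisfies $|\langle R'w,\gamma\rangle|>\varepsilon$ for at most $r^2/\varepsilon^2$ functions $\gamma\in\Lambda_m$. Therefore
$$\delta_m(R')\le\varepsilon+\|R\|\,\frac{r^2}{\varepsilon^2}\,\frac{|W_m|}{k_m}.$$
Thus $\limsup_m\delta_m(R)\le2\varepsilon$. ∎

Define $J_M:\ell_1(\Lambda)\to L_1$ by $J_Me_\gamma=\gamma$ for $\gamma\in\Lambda_M$, and $J_Me_\gamma=0$ otherwise. If $m\notin M$ and $y_\gamma\in\ell_1(\Lambda)$ for $\gamma\in\Lambda_m$, then
$$\frac1{k_m}\sum_{\gamma\in\Lambda_m}|\langle RJ_My_\gamma,\gamma\rangle|\le\delta_m(R)\max_\gamma\|y_\gamma\|_1.\tag{2}$$

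### Proof of part 2

Choose disjoint sets $D_\gamma$, $\gamma\in\Lambda$, of positive measure. Put $f_\gamma=1_{D_\gamma}/\lambda(D_\gamma)$, and define the contraction
$$Q:L_1\to\ell_1(\Lambda),\qquad Qf=\Big(\int_{D_\gamma}f\,d\lambda\Big)_\gamma.$$
Set
$$T_M=J_MQ,\qquad \phi_m(S)=\frac1{k_m}\sum_{\gamma\in\Lambda_m}\langle Sf_\gamma,\gamma\rangle.$$
Since $\Lambda$ is orthonormal, $T_M$ factors through the inclusion $\ell_1\to\ell_2$. It is therefore strictly singular.

We have $\|\phi_m\|\le1$, and $\phi_m(T_M)=1$ for $m\in M$. For $m\notin M$, inequality (2) with $y_\gamma=QBf_\gamma$ gives
$$|\phi_m(AT_MB)|\le\|B\|\,\delta_m(A).$$
Proposition 4 and Lemma 2 give $2^{\mathfrak c}$ small closed ideals. Separability gives the upper bound.

### Proof of parts 3 and 1

Let $\iota:c_0(\Lambda)\to X$ be an isomorphic embedding. By Hahn–Banach there is a bounded family $(x_\gamma^*)$ in $X^*$ with $\iota^*x_\gamma^*=e_\gamma$. Choose operators $j:L_1\to X^*$ and $P:X^*\to L_1$ with $Pj=I$.

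Define
$$K_M:X\to c_0(\Lambda),\qquad K_Mx=\big(1_{\Lambda_M}(\gamma)\langle j\gamma,x\rangle\big)_{\gamma\in\Lambda}.$$
The functional $f\mapsto\langle jf,x\rangle$ is given by a function in $L_\infty(\lambda)$ of norm at most $\|j\|\|x\|$. By Bessel's inequality, $K_M$ is well defined and factors through the inclusion $\ell_2\to c_0$. So $K_M$ is strictly singular. Also $K_M^*=jJ_M$.

Set
$$T_M=\iota K_M,\qquad \phi_m(S)=\frac1{k_m}\sum_{\gamma\in\Lambda_m}\langle PS^*x_\gamma^*,\gamma\rangle.$$
The $\phi_m$ are uniformly bounded, and $\phi_m(T_M)=1$ for $m\in M$. Moreover,
$$P(AT_MB)^*x_\gamma^*=(PB^*j)\,J_M\,(\iota^*A^*x_\gamma^*).$$
For $m\notin M$, inequality (2) now gives
$$|\phi_m(AT_MB)|\le\|\iota\|\,\|A\|\,\Big(\sup_\gamma\|x_\gamma^*\|\Big)\,\delta_m(PB^*j).$$
Proposition 4 and Lemma 2 prove the general assertion of part 3.

Both $C[0,1]$ and $\ell_\infty$ contain $c_0$. The Lebesgue decomposition shows that $L_1[0,1]$ is complemented in $C[0,1]^*$. It is also complemented in $L_\infty[0,1]^*$: restrict a functional to $C[0,1]$ and take the absolutely continuous part. Since $L_\infty[0,1]$ is isomorphic to $\ell_\infty$, part 3 applies to both spaces. Part 1 follows by separability. ∎

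## 4. Proof of Theorem B

### The blocks

There are finite graphs whose girth and chromatic number are both arbitrarily large [E]. A graph of large chromatic number has a subgraph of large minimum degree. Every graph has a bipartite subgraph with at least half of its edges. Hence there are bipartite graphs whose girth and average degree are both arbitrarily large.

Choose disjoint finite bipartite graphs recursively, with parts $U_n,V_n$ and nonempty edge sets $E_n\subset U_n\times V_n$. Writing
$$N_n=|U_n|+|V_n|,\qquad d_n=\sum_{l<n}N_l,$$
we require that the $n$th graph has no cycle of length at most $d_n$, and that
$$|E_n|\ge n^2(d_n+2)^2N_n.$$

Put independent random signs $\sigma_{ij}$ on $E_n$. For fixed signs $(\alpha_i)_{i\in U_n}$ and $(\beta_j)_{j\in V_n}$, Hoeffding's inequality gives
$$\mathbb P\Big(\Big|\sum_{(i,j)\in E_n}\sigma_{ij}\alpha_i\beta_j\Big|>2\sqrt{N_n|E_n|}\Big)\le2e^{-2N_n}.$$
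Since $2^{N_n}\cdot2e^{-2N_n}<1$, we can fix $\sigma$ so that none of these $2^{N_n}$ events occurs. By convexity, and by splitting into real and imaginary parts,
$$\frac1{|E_n|}\Big|\sum_{(i,j)\in E_n}\sigma_{ij}\alpha_i\beta_j\Big|\le\frac8{n(d_n+2)}\qquad\text{whenever }|\alpha_i|,|\beta_j|\le1.\tag{3}$$

Let $U=\bigcup U_n$, $V=\bigcup V_n$ and $X=\ell_1(V)\oplus_1c_0(U)$. Let $\Sigma_M:\ell_1(V)\to c_0(U)$ have matrix entries $\sigma_{ij}$ on $\bigcup_{n\in M}E_n$, and zero elsewhere. Its columns are finitely supported, so it is a well-defined contraction. Like every operator from $\ell_1$ to $c_0$, it is strictly singular.

Put
$$T_M(x,y)=(0,\Sigma_Mx),\qquad \phi_m(S)=\frac1{|E_m|}\sum_{(i,j)\in E_m}\sigma_{ij}\langle S(e_j,0),(0,e_i^*)\rangle.$$
Then $\|\phi_m\|\le1$, and $\phi_m(T_M)=1$ for $m\in M$. By Lemma 2 and separability, Theorem B follows from the next estimate.

**Proposition 5.** If $m\notin M$ and $\|A\|,\|B\|\le1$, then $|\phi_m(AT_MB)|\le8/m$.

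*Proof.* There are vectors $x_j$ ($j\in V_m$) and $y_i$ ($i\in U_m$), in the unit balls of $\ell_1(V)$ and $\ell_1(U)$ respectively, such that
$$\phi_m(AT_MB)=\frac1{|E_m|}\sum_{(i,j)\in E_m}\sigma_{ij}\langle\Sigma_Mx_j,y_i\rangle.$$
We bound the right side for all such vectors. Its modulus is continuous and convex in each vector separately. The unit ball of $\ell_1$ is the closed convex hull of the unimodular multiples of the unit vectors. So it suffices to treat
$$y_i=\alpha_ie_{a(i)},\qquad x_j=\beta_je_{b(j)},$$
where $|\alpha_i|=|\beta_j|=1$, and $a:U_m\to U$ and $b:V_m\to V$ are arbitrary maps.

Let $W$ be the submatrix of $\Sigma_M$ with rows $a(U_m)$ and columns $b(V_m)$. We must bound
$$\frac1{|E_m|}\Big|\sum_{(i,j)\in E_m}\sigma_{ij}\alpha_i\beta_jW_{a(i),b(j)}\Big|.\tag{4}$$
Let $\mathcal C$ be the convex hull of the matrices $(\xi_u\zeta_v)$, of the same size as $W$, with $|\xi_u|,|\zeta_v|\le1$. If $W$ is replaced by a member of $\mathcal C$, then (3) bounds (4) by $8/(m(d_m+2))$. It is therefore enough to write $W$ as a sum of at most $d_m+2$ members of $\mathcal C$.

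Block $m$ contributes nothing to $W$, because $m\notin M$. The blocks $n<m$ contribute at most $d_m$ nonzero rows. Each of these rows, on its own, is a member of $\mathcal C$.

The remaining entries are supported on a subgraph of the blocks $n>m$ with at most $N_m$ vertices. Since $N_m\le d_n$ for $n>m$, this subgraph is a forest. Root each of its trees, and divide the edges according to whether the child vertex is a row or a column. This gives two matrices. One has at most one nonzero entry in each row, and the other has at most one in each column.

The first has entries of the form
$$c_u1_{\{v=p(u)\}}=\mathbb E\big[(c_u\epsilon_{p(u)})\,\epsilon_v\big],$$
where $|c_u|\le1$ and the $\epsilon_v$ are independent symmetric signs. It therefore belongs to $\mathcal C$. By symmetry, so does the second. ∎

## 5. Proof of Theorem C

Identify $\ell_\infty^*$ with the Radon measures on $\beta\mathbb N$, or equivalently with the bounded finitely additive measures on $\mathbb N$. For $D\subset\mathbb N$, the notation $\mu(D)$ means the measure of the clopen closure of $D$. For $f\in\ell_\infty$, we write $\int f(i)\,d\mu(i)=\langle\mu,f\rangle$.

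We have $|\ell_\infty^*|\le2^{\mathfrak c}$, and an operator on $\ell_\infty$ is determined by a sequence of functionals. Thus $|\mathcal L(\ell_\infty)|\le2^{\mathfrak c}$, which gives the upper bound. For the lower bound we construct $2^{\mathfrak c}$ operators satisfying Lemma 1.

### 5.1. A family of measures

Let $r_n(i)=(-1)^{b_n(i)}$, where $b_n(i)$ is the $n$th binary digit of $i$. Call a probability $\mu\in\ell_\infty^*$ *good* if it vanishes on finite subsets of $\mathbb N$ and has the following properties.

- **(G1)** The sequence $(r_n)$ is orthonormal in $L_2(\mu)$.
- **(G2)** For every decreasing sequence $C_k\subset\mathbb N$ there is $C\subset\mathbb N$ such that each $C\setminus C_k$ is finite and $\mu(C)=\lim_k\mu(C_k)$.
- **(G3)** For every $g:\mathbb N\to\mathbb N$ there is $F\subset\mathbb N$ with $\mu(F)=1$ such that $j>g(i)$ whenever $i<j$ belong to $F$.

Conditions (G2) and (G3) are measure versions of the P-point and Q-point properties of ultrafilters; (G2) is known as the additive property. The next two lemmas follow the classical method of constructing and counting types of selective ultrafilters under CH.

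**Lemma 6 (CH).** There are $2^{\mathfrak c}$ pairwise singular good measures.

*Proof.* Call a finitely additive probability a *partial measure* if its domain is a countable algebra of subsets of $\mathbb N$ containing the finite sets, and it vanishes on those sets. Start with asymptotic density on the algebra of eventually periodic sets. Every extension of it to all subsets of $\mathbb N$ satisfies (G1).

By CH, list in order type $\omega_1$ all pairs $((C_k),g)$ as in (G2) and (G3). We describe how to treat one pair, given a partial measure $\mu$.

By Hahn–Banach, first extend $\mu$ to a countable algebra $\mathcal A$ containing every $C_k$. Write $\mathcal A$ as an increasing union of finite algebras $\mathcal A_n$ with $C_n\in\mathcal A_n$. Pick one point in each atom of $\mathcal A_n$ of positive measure, and give it the mass of that atom. This defines a probability $\mu_n$ with finite support $F_n$, which agrees with $\mu$ on $\mathcal A_n$.

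These atoms are infinite. We can therefore choose all the points successively, for $n=1,2,\dots$, so that each exceeds $\max(i,g(i))$ for every point $i$ chosen earlier. In particular, the $F_n$ are disjoint. Put
$$F=\bigcup_nF_n,\qquad C=\bigcup_n(F_n\cap C_n),\qquad H=\bigcup_nF_{2n}.$$
Each $C\setminus C_k$ is finite. Also $\mu_n(F)=1$ and $\mu_n(C)=\mu(C_n)$.

Take the limits of $(\mu_n)$ along two free ultrafilters, one containing the even numbers and one containing the odd numbers. Restrict both limits to the algebra generated by $\mathcal A$, $F$, $C$ and $H$. We obtain two partial measures extending $\mu$. Both satisfy (G2) and (G3) for the given pair. They give $H$ measure $1$ and $0$, respectively.

Iterate along the binary tree of height $\omega_1$, treating the $\alpha$th pair at level $\alpha$ and taking unions at limit levels. Constant sequences $(C_k)$ occur in the list, so each branch defines a measure on all subsets of $\mathbb N$. These $2^{\omega_1}=2^{\mathfrak c}$ measures are good. Any two are separated by the set $H$ chosen where their branches split. ∎

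A *partial injection* is a bijection $\pi$ between two subsets of $\mathbb N$. Put $(\pi_*\mu)(D)=\mu(\pi^{-1}D)$.

**Lemma 7 (CH).** There is a set $\Xi$ of $2^{\mathfrak c}$ good measures such that $\pi_*\mu\perp\nu$ for all distinct $\mu,\nu\in\Xi$ and all partial injections $\pi$.

*Proof.* In the family from Lemma 6, join $\mu$ to $\nu$ if $\pi_*\mu\not\perp\nu$ for some $\pi$. This relation is symmetric. Indeed, if a nonzero positive measure $\theta$ lies below $\pi_*\mu$ and $\nu$, then $(\pi^{-1})_*\theta$ is nonzero and lies below $\mu$ and $(\pi^{-1})_*\nu$.

A finite measure is singular to all but countably many members of a pairwise singular family. There are $\mathfrak c$ partial injections, so every vertex has at most $\mathfrak c$ neighbours. Every connected component therefore has size at most $\mathfrak c$, and there are $2^{\mathfrak c}$ components. Choose one measure from each. ∎

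We need two consequences of (G2).

**Lemma 8.** Let $\mu$ be good and let $\varepsilon>0$.

(a) Let $s\in\ell_\infty^*$ be positive and vanish on finite subsets of $\mathbb N$. If $Z\subset\beta\mathbb N$ is Borel and $s(Z)=0$, there is $D\subset\mathbb N$ with $s(D)=0$ and $\mu(D)\ge\mu(Z)-\varepsilon$.

(b) Let $t_k:\mathbb N\to[0,1]$ be pointwise decreasing in $k$. There are $k_0\in\mathbb N$ and integers $\kappa(i)\ge k_0$, with $\kappa(i)\to\infty$, such that
$$\int\big(t_{k_0}(i)-t_{\kappa(i)}(i)\big)\,d\mu(i)\le2\varepsilon.$$

*Proof.* (a) Take a compact subset of $Z$ with $\mu$-measure at least $\mu(Z)-\varepsilon$. By regularity, it has decreasing clopen neighbourhoods whose $s$-measures tend to zero. Apply (G2) to the corresponding subsets of $\mathbb N$. The resulting set is $s$-null, because $s$ vanishes on finite sets.

(b) Choose $k_0$ so that $\int(t_{k_0}-t_k)\,d\mu\le\varepsilon^2$ for all $k\ge k_0$. The sets
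$$C_k=\{i:t_{k_0}(i)-t_k(i)\le\varepsilon\},\qquad k\ge k_0,$$
decrease and have measure at least $1-\varepsilon$. Also $C_{k_0}=\mathbb N$. Take $C$ from (G2).

For $i\in C$, let $\kappa(i)$ be the largest $k\in[k_0,k_0+i]$ with $i\in C_k$. For $i\notin C$, put $\kappa(i)=k_0+i$. Then $\kappa(i)\to\infty$. The integrand is at most $\varepsilon$ on $C$, and at most $1$ elsewhere. ∎

### 5.2. Operators cannot connect two of these measures

For a probability $\nu$, let $P_\nu:\ell_\infty^*\to L_1(\nu)$ send a measure to the density of its $\nu$-absolutely continuous part. This is a linear contraction. The splittings in the next proof are versions of the Kadec–Pełczyński subsequence splitting argument.

**Proposition 9.** If $\mu,\nu\in\Xi$ are distinct and $B\in\mathcal L(\ell_\infty)$, then $\|P_\nu B^*(r_n\mu)\|_1\to0$.

*Proof.* Every operator on $\ell_\infty$ has the form $B_{\mathbf m}f=(\langle m_i,f\rangle)_i$ for a bounded sequence $\mathbf m=(m_i)$ in $\ell_\infty^*$. On such sequences define the seminorm
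$$p(\mathbf m)=\limsup_n\|P_\nu B_{\mathbf m}^*(r_n\mu)\|_1.$$
We must show that $p=0$.

Define a positive measure by $\eta_{\mathbf m}(D)=\int|m_i|(D)\,d\mu(i)$ for $D\subset\mathbb N$. For $f\in\ell_\infty$,
$$|\langle B_{\mathbf m}^*(r_n\mu),f\rangle|=\Big|\int r_n(i)\langle m_i,f\rangle\,d\mu(i)\Big|\le\langle\eta_{\mathbf m},|f|\rangle.$$
Thus $|B_{\mathbf m}^*(r_n\mu)|\le\eta_{\mathbf m}$. This gives the first two of the following facts.

- **(F1)** $p(\mathbf m)\le\int\|m_i\|\,d\mu(i)$.
- **(F2)** If $\eta_{\mathbf m}\perp\nu$, then $p(\mathbf m)=0$.
- **(F3)** If $\{m_i\}$ is relatively weakly compact, then $p(\mathbf m)=0$.

For (F3), the theorems of Krein and Gantmacher show that $B_{\mathbf m}$ and $B_{\mathbf m}^*$ are weakly compact. By (G1), $(r_n)$ is weakly null in $L_1(\mu)$. The Dunford–Pettis property of $L_1(\mu)$ then gives $\|B_{\mathbf m}^*(r_n\mu)\|\to0$.

Now assume $\|m_i\|\le1$, and decompose
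$$m_i=s_i+h_i\nu+a_i.$$
Here $a_i\in\ell_1$, $h_i\in L_1(\nu)$, and $s_i$ is singular to $\nu$ and vanishes on finite subsets of $\mathbb N$. Each part has norm at most one. We treat the three sequences separately.

*The singular part.* The measure $s=\sum_i2^{-i}|s_i|$ is singular to $\nu$. Lemma 8(a), applied to $\nu$, gives sets $D\subset\mathbb N$ with $s(D)=0$ and $\nu(D)$ arbitrarily close to $1$. Each satisfies $\eta_{(s_i)}(D)=0$. Hence $p((s_i))=0$ by (F2).

*The absolutely continuous part.* Fix $\varepsilon>0$. Apply Lemma 8(b) to $\mu$ and
$$t_k(i)=\int_{\{|h_i|>k\}}|h_i|\,d\nu.$$
With $Y_i=\{|h_i|>\kappa(i)\}$, write
$$h_i=h_i1_{\{|h_i|\le k_0\}}+h_i1_{\{k_0<|h_i|\le\kappa(i)\}}+h_i1_{Y_i}.$$
The first terms contribute $0$ to $p$ by (F3). The second terms contribute at most $2\varepsilon$ by (F1).

For the third terms, note that $\nu(Y_i)\le1/\kappa(i)$. Choose $g$ so that $\kappa(j)>2^i$ whenever $j>g(i)$. By (G3) there is $F$ with $\mu(F)=1$ and $\sum_{i\in F}\nu(Y_i)<\infty$.

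Given $\delta>0$, remove finitely many points from $F$ so that $Y=\bigcup_{i\in F}Y_i$ has $\nu(Y)<\delta$. We still have $\mu(F)=1$. Apply Lemma 8(a) to $\nu$, with $s=1_Y\nu$ and $Z=\beta\mathbb N\setminus Y$. It gives $D\subset\mathbb N$ with
$$(1_Y\nu)(D)=0,\qquad \nu(D)\ge1-2\delta.$$
Then $|h_i1_{Y_i}\nu|(D)=0$ for every $i\in F$. Since $\delta$ is arbitrary, (F2) applies to the third terms. Thus $p((h_i\nu))\le2\varepsilon$ for every $\varepsilon>0$.

*The $\ell_1$ part.* Fix $\varepsilon>0$. Apply Lemma 8(b) to $\mu$ and $t_k(i)=\sum_{l>k}|a_i(l)|$. Choose $\kappa'(i)>\kappa(i)$ with $t_{\kappa'(i)}(i)\le1/i$, and let $I_i$ be the integer interval $(\kappa(i),\kappa'(i)]$.

The restrictions of the $a_i$ to $[1,k_0]$ contribute $0$ by (F3). By (F1), their restrictions to $(k_0,\kappa(i)]$ contribute at most $2\varepsilon$, and their restrictions to $(\kappa'(i),\infty)$ contribute $0$. It remains to treat $\mathbf b=(a_i1_{I_i})$.

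Since $\kappa(i)\to\infty$, property (G3) for $\mu$ gives $F$ with $\mu(F)=1$ such that the intervals $I_i$, $i\in F$, are disjoint. Next apply (G3) to $\nu$, with $g(l)=\max I_i$ for $l\in I_i$, $i\in F$, and $g(l)=l$ elsewhere. This gives $H$ with $\nu(H)=1$ that meets each of these intervals in at most one point.

For $i\in F$, let $\pi(i)$ be the point of $H\cap I_i$, when there is one. Then $\pi$ is a partial injection, and
$$\eta_{\mathbf b}(D)\le\mu(\pi^{-1}D)\qquad(D\subset H).$$
Since $\pi_*\mu\perp\nu$ and $\nu(H)=1$, we get $\eta_{\mathbf b}\perp\nu$. By (F2), $p(\mathbf b)=0$. Thus $p((a_i))\le2\varepsilon$ for every $\varepsilon>0$. ∎

### 5.3. Conclusion

For $\mu\in\Xi$, define $T_\mu\in\mathcal L(\ell_\infty)$ by
$$T_\mu f=\Big(\int fr_n\,d\mu\Big)_n.$$
By (G1), its range lies in $c_0$. Fix $\nu\in\Xi$. With $e_n^*$ the coordinate functionals of $\ell_\infty$, put
$$\phi_n(S)=\int(P_\nu S^*e_n^*)\,r_n\,d\nu.$$
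Then $\|\phi_n\|\le1$ and $\phi_n(T_\nu)=1$.

Let $\mu\in\Xi\setminus\{\nu\}$ and $A,B\in\mathcal L(\ell_\infty)$. The restriction of $A^*e_n^*$ to $c_0$ is some $y\in\ell_1$ with $\|y\|_1\le\|A\|$, and $T_\mu^*A^*e_n^*=\sum_ky_kr_k\mu$. Consequently,
$$|\phi_n(AT_\mu B)|\le\|A\|\sup_k\Big|\int f_kr_n\,d\nu\Big|,\qquad f_k=P_\nu B^*(r_k\mu).$$
By Proposition 9, the set $\{f_k\}$ is relatively compact in $L_1(\nu)$. The sequence $(r_n)$ is bounded and weak\* null in $L_\infty(\nu)$, so it tends to zero uniformly on this set. Hence $\phi_n(AT_\mu B)\to0$.

Lemma 1 now gives $2^{|\Xi|}=2^{2^{\mathfrak c}}$ closed ideals. This proves Theorem C. ∎
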